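\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Observation,sibling=theorem]{observation}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\WDS}{\textsc{Weighted Diverse Sets}}
\newcommand{\WDB}{\textsc{Weighted Diverse Bases}}
\newcommand{\WDCIS}{\textsc{Weighted Diverse Common Independent Sets}}
\newcommand{\DPM}{\textsc{Diverse Perfect Matchings}}

\title{Diverse Collections from Farthest Pairs}
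\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Golovach, Panolan, Philip and Saurabh studied the task of finding $k$
solutions whose pairwise symmetric differences have weight at least $d$. They
proved that it is fixed-parameter tractable in $(k,d)$ for bases of a matroid,
for common independent sets of two matroids and, with unit weights, for perfect
matchings. Each of the three cases has its own proof.

We give one short proof of all three theorems. The algorithm takes any solution
and a solution farthest from it, and branches on at most $2d$ elements where
the two differ. Its analysis uses the triangle inequality and one induction. It
applies to every set family over which linear functions can be maximized, is
deterministic, and runs in $2^{\Oh(dk^2\log(2d))}$ times polynomial time, which
improves all three original bounds. We also shorten the proof of the polynomial
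kernel for diverse bases, and reduce its ground set from $\Oh(k^3d^2)$ to
$\Oh(k^2d^2)$ elements.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a common elementary proof of the fixed-parameter tractability
theorems of Fomin, Golovach, Panolan, Philip and Saurabh~\cite{FGPPS} on diverse
solutions. Two of these theorems concern matroids and one concerns matchings.
The proof uses nothing about either subject except that a single solution of
maximum weight can be found efficiently.

\paragraph*{Diverse \FPT{} algorithms.}
A mathematical model seldom records all the preferences of its user, who may
therefore want several substantially different solutions to choose from. Baste
et al.~\cite{Baste} brought this question into parameterized complexity. The
natural parameters are the number $k$ of solutions and the distance $d$ required
between any two of them. The solutions themselves may be arbitrarily large.

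\paragraph*{Our problems.}
We work with the following general problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\WDS\\[3pt]
\begin{tabular}{@{}l p{0.86\textwidth}@{}}
\emph{Input:} & A finite set $E$, an implicitly given family
$\cF\subseteq 2^E$, positive integer weights $\omega(e)$ for $e\in E$, and
integers $k,d\ge 1$.\\
\emph{Task:} & Find $X_1,\dots,X_k\in\cF$ with $\omega(X_i\sd X_j)\ge d$
whenever $i\ne j$, or report that there are none.
\end{tabular}
\end{minipage}}
\end{center}

\noindent
(For $d=0$ the question would only be whether $\cF$ is nonempty.) The problems
of~\cite{FGPPS} are three special cases. In \WDB, $\cF$ consists of the bases of
a matroid. In \WDCIS, it consists of the sets independent in each of two
matroids on $E$. In \DPM, it consists of the perfect matchings of a graph with
edge set $E$, and $\omega\equiv1$. Matroids are arbitrary and are accessed
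through independence oracles.

\paragraph*{Our results.}
An \emph{optimization oracle} for $\cF$ receives a function
$c\colon E\to\mathbb{Z}$ and returns a set $Z\in\cF$ maximizing
$\sum_{e\in Z}c(e)$, or reports that $\cF$ is empty. Such an oracle is all we
need.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Given an optimization oracle for $\cF$, \WDS{} can be solved deterministically
in $2^{\Oh(dk^2\log(2d))}\cdot|E|^{\Oh(1)}$ time, with at most $(4d)^{kd}$
oracle calls.
\end{restatable}

Classical algorithms supply the oracle for each of the three problems.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
\WDB, \WDCIS{} and \DPM{} can be solved deterministically in
$2^{\Oh(dk^2\log(2d))}\cdot n^{\Oh(1)}$ time, where $n$ is the number of matroid
elements or of graph vertices. For matchings the same holds with arbitrary
positive integer edge weights.
\end{restatable}

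The corresponding bounds in~\cite{FGPPS}, up to polynomial factors, are as
follows. Theorem numbers refer to the arXiv version.
\begin{center}
\begin{tabular}{lll}
\hline
Bases & Theorem 2 & $2^{\Oh(dk^2(\log k+\log d))}$\\
Common independent sets & Theorem 4 & $2^{\Oh(k^3d^2\log(kd))}$\\
Perfect matchings & Theorem 6 & $2^{2^{\Oh(kd)}}$, randomized\\
\hline
\end{tabular}
\end{center}
The case $k=1$ takes one oracle call, and for $k\ge2$ we have
$\log(2d)\le\log k+\log d$. So Theorem~\ref{thm:three} implies all three
results.

The remaining algorithmic result of~\cite{FGPPS} is a kernel for \WDB{} with
$\Oh(k^3d^2)$ elements and size $\Oh(k^6d^4\log q)$. We give a shorter proof of
a stronger statement. The hardness results of~\cite{FGPPS} are not revisited
here.

\begin{restatable}{theorem}{thmkernel}\label{thm:kernel}
For matroids given by a representation over $\mathsf{GF}(q)$, \WDB{} has a
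kernel with $\Oh(k^2d^2)$ elements and size $\Oh(k^4d^4\log q)$.
\end{restatable}

\paragraph*{Our methods.}
Suppose that an unknown $X\in\cF$ is at distance at least $d$ from unknown sets
$Y_1,\dots,Y_{k-1}$. We want to list a few members of $\cF$, one of which can
take the place of $X$. Choose any $A\in\cF$, a set $B\in\cF$ farthest from $A$,
and a set $U$ of $2d$ elements of $A\sd B$ (all of them, if there are fewer).
The key fact, Lemma~\ref{lem:pair}, is that if every $Y_j$ agrees with $X$ on
$U$, then $A$ or $B$ can replace $X$. Otherwise some element of $U$
distinguishes $X$ from some $Y_j$. We guess that element and whether it belongs
to $X$, and keep only the members of $\cF$ that agree with the guess. All of
them now differ from $Y_j$ in that element. Once the guessed elements account
for distance $d$ from $Y_j$, we can forget $Y_j$. Thus the search has depth at
most $(k-1)d$.

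\paragraph*{Related work.}
Fomin et al.~\cite{FGPPS} handle bases by compressing the matroid. For common
independent sets they first bound the size of the sets and then branch on greedy
packings. For perfect matchings they combine clustering, color coding, a sieve
on the Tutte matrix, and dynamic programming.

Two later approaches treat the three problems together, in the unweighted case.
Eiben, Koana and Wahlstr\"om~\cite{EKW} apply determinantal sieving to
enumerating polynomials over fields of characteristic two. Their randomized
algorithm takes $2^{d\binom k2}\cdot n^{\Oh(1)}$ time, so it is faster than ours
where it applies. For matroids it requires a linear representation, and hence it
does not give the oracle results of~\cite{FGPPS}.

The closest work is that of Kumabe~\cite{Kumabe}. He introduced
\emph{max-distance sparsifiers}, small subfamilies that contain a replacement
for every member of $\cF$. The list we compute is a weighted, single-threshold
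version of this notion, and our last step, replacing the sets of a solution one
by one, appears both there and in~\cite{FGPPS}. For the parameter $k+d$, Kumabe
clusters the family by optimizing random $\pm1$ weights and sparsifies each
cluster by the sunflower lemma. The second stage needs a further oracle, for
solutions at an exactly prescribed distance from a given one. Our construction
needs no clustering, sunflowers, randomness or exact-distance queries. Ashok et
al.~\cite{Ashok} recently replaced sparsification by a simple search tree when
the parameter is $k$ plus the \emph{size} of the solutions. The depth of their
tree depends on that size, which is unbounded for bases and perfect matchings.

Two more ideas that we use have earlier sources. Starting from one solution and
a solution farthest from it is how Fomin, Golovach, Jaffke, Philip and
Sagunov~\cite{FGJPS} begin their algorithm for two diverse matchings. Branching
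on a bounded number of the positions where two strings differ is familiar from
the \textsc{Closest String} algorithm of Gramm, Niedermeier and
Rossmanith~\cite{GNR}. Our contribution is Lemma~\ref{lem:pair} and the search
it makes possible. The kernel keeps the greedy layers and the use of duality
from~\cite{FGPPS}, and changes the exchange argument. For polynomial-time
approximation of diverse bases, see Goswami et al.~\cite{Goswami}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the classical results we use.
Section~\ref{sec:fpt} proves Theorems~\ref{thm:general} and~\ref{thm:three}.
Section~\ref{sec:kernel}, which is independent of it, proves
Theorem~\ref{thm:kernel}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\setminus\{e\}$, and $\omega(X)$
for $\sum_{e\in X}\omega(e)$. The \emph{distance} of $X,Y\subseteq E$ is
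$\dist(X,Y)=\omega(X\sd Y)$. The sets $X$ and $Y$ \emph{agree on} $U$ if
$X\cap U=Y\cap U$. Lowering every weight above $d$ to $d$ does not change which
distances are at least $d$. We assume that this is done when the input is read,
so all weights have $\Oh(\log(2d))$ bits.

\paragraph*{Parameterized complexity.}
A problem is \emph{fixed-parameter tractable} (\FPT) in $(k,d)$ if it can be
solved in time $f(k,d)$ times a polynomial in the input size. A \emph{kernel} is
a polynomial-time reduction to an equivalent instance whose size is bounded in
terms of the parameters; see~\cite{Cygan}.

\paragraph*{Matroids.}
Our terminology follows Oxley~\cite{Oxley}. We write $\cl$ for the closure
operator of a matroid $M$, $M|S$ for its restriction to $S$, and $M^*$ for its
dual, whose bases are the complements of the bases of $M$. From a representation
of $M$ over $\mathsf{GF}(q)$, representations of $M|S$ and $M^*$ over the same
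field can be computed in polynomial time.

\paragraph*{Optimization.}
We use three classical algorithms; see also~\cite{Schrijver}.

\begin{proposition}\label{prop:classical}
For arbitrary integer weights, each of the following can be found in
deterministic polynomial time: a maximum-weight basis of a
matroid~\cite{Edmonds71}; a maximum-weight common independent set of two
matroids~\cite{Frank}; and a maximum-weight perfect matching of a graph, or the
fact that it has no perfect matching~\cite{Edmonds65}. Matroids are given by
independence oracles.
\end{proposition}

Negative weights cause no difficulty. For bases and perfect matchings one can
add a constant to all weights, and for common independent sets one can delete
the negative elements.

For $T\subseteq W\subseteq E$, let $\cF[W,T]=\{Z\in\cF: Z\cap W=T\}$. The usual
device of large weights lets us search within this subfamily.

\begin{observation}\label{obs:oracle}
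Given $T\subseteq W\subseteq E$ and $A\subseteq E$, one call to the optimization
oracle finds a member of $\cF[W,T]$ farthest from $A$, or shows that $\cF[W,T]$
is empty.
\end{observation}

\begin{proof}
Let $N=\omega(E)+1$. Put $c(e)=N$ on $T$, $c(e)=-N$ on $W\setminus T$,
$c(e)=-\omega(e)$ on $A\setminus W$, and $c(e)=\omega(e)$ elsewhere. Up to an
additive constant, $c(Z)$ equals
\[
  -N\cdot|(Z\cap W)\sd T|+\omega\bigl((Z\sd A)\setminus W\bigr).
\]
The last term lies between $0$ and $N-1$. So if $\cF[W,T]$ is nonempty, a
maximizer belongs to it. Within $\cF[W,T]$, the last term differs from
$\dist(Z,A)$ by a constant.
\end{proof}

\section{An \FPT{} algorithm for diverse sets}\label{sec:fpt}

We first show that a set and a set farthest from it provide a replacement for
any other member of the family, as long as certain few elements play no role.

\begin{lemma}\label{lem:pair}
Let $\cC\subseteq2^E$, let $A\in\cC$, and let $B$ be a member of $\cC$ farthest
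from $A$. Let $U\subseteq A\sd B$ have size $\min\{2d,|A\sd B|\}$. For every
$X\in\cC$ there is $Z\in\{A,B\}$ such that
\[
  \dist(Z,Y)\ge\min\{d,\dist(X,Y)\}
  \quad\text{for all $Y\subseteq E$ that agree with $X$ on $U$.}
\]
\end{lemma}

\begin{proof}
Suppose that $|U|=2d$. At each element of $U$, exactly one of $A,B$ differs from
$X$. So one of them, call it $Z$, differs from $X$ in at least $d$ elements of
$U$. It differs from $Y$ in the same elements, and all weights are at least $1$.

Otherwise $U=A\sd B$, and we take $Z=B$. The sets $A\sd B$ and $X\sd Y$ are
disjoint, and $(A\sd B)\sd(X\sd Y)=(A\sd X)\sd(B\sd Y)$. Therefore
\[
  \dist(A,B)+\dist(X,Y)=\omega\bigl((A\sd X)\sd(B\sd Y)\bigr)
  \le\dist(A,X)+\dist(B,Y).
\]
Since $\dist(A,X)\le\dist(A,B)$, we get $\dist(X,Y)\le\dist(B,Y)$.
\end{proof}

The algorithm $\cA(W,T,t)$ receives sets $T\subseteq W\subseteq E$ and an
integer $t\ge0$, and outputs some members of $\cF$.

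\begin{description}
\item[Step 1.] If $\cF[W,T]$ is empty, return. Otherwise find any
$A\in\cF[W,T]$ and a set $B\in\cF[W,T]$ farthest from $A$. Output $A$ and $B$.
\item[Step 2.] Choose $U\subseteq A\sd B$ of size $\min\{2d,|A\sd B|\}$. If
$t>0$, then for each $e\in U$ call $\cA(W+e,\,T,\,t-1)$ and
$\cA(W+e,\,T+e,\,t-1)$.
\end{description}

\noindent
Step~1 takes at most two oracle calls by Observation~\ref{obs:oracle}. Since $A$
and $B$ agree on $W$, the set $U$ is disjoint from $W$.

\begin{lemma}\label{lem:search}
Let $X\in\cF[W,T]$, and let $Y_1,\dots,Y_r\subseteq E$ be at distance at least
$d$ from $X$. Suppose that
\begin{equation}\label{eq:deficit}
  \sum_{j=1}^r\max\bigl\{0,\ d-\omega\bigl((X\sd Y_j)\cap W\bigr)\bigr\}\le t.
\end{equation}
Then $\cA(W,T,t)$, including its recursive calls, outputs a set at distance at
least $d$ from each of $Y_1,\dots,Y_r$.
\end{lemma}

\begin{proof}
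We use induction on $t$. Call $Y_j$ \emph{open} if its term
in~\eqref{eq:deficit} is positive. Let $A,B,U$ be the sets chosen by the call.

Suppose that every open $Y_j$ agrees with $X$ on $U$. By Lemma~\ref{lem:pair}
for $\cC=\cF[W,T]$, some $Z\in\{A,B\}$ is at distance at least $d$ from all open
$Y_j$. If $Y_j$ is not open, then $\dist(Z,Y_j)\ge d$ as well, because $Z$
agrees with $X$ on $W$. The set $Z$ is output in Step~1.

Otherwise some $e\in U$ lies in $X\sd Y_j$ for an open $Y_j$. Then $t\ge1$; in
particular, this case does not arise at the base of the induction. As
$e\notin W$, adding $e$ to $W$ lowers the $j$-th term of~\eqref{eq:deficit} by
at least $1$, and it raises no term. So the induction hypothesis applies to
$\cA(W+e,\,X\cap(W+e),\,t-1)$, which is one of the calls made in Step~2.
\end{proof}

\thmgeneral*

\begin{proof}
Let $\cL\subseteq\cF$ be the output of $\cA(\emptyset,\emptyset,(k-1)d)$. Each
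call makes at most $4d$ recursive calls, so the search tree has at most
$2(4d)^{(k-1)d}$ nodes. Hence both $|\cL|$ and the number of oracle calls are at
most $4(4d)^{(k-1)d}\le(4d)^{kd}$.

Let $X_1,\dots,X_k$ be a solution. Apply Lemma~\ref{lem:search} with $X=X_1$ and
the other $k-1$ sets as the $Y_j$. The sum in~\eqref{eq:deficit} is $(k-1)d$, so
we can replace $X_1$ by a member of $\cL$ and still have a solution. Doing the
same for $X_2,\dots,X_k$ in turn gives a solution inside $\cL$. It therefore
suffices to test the at most $(4d)^{dk^2}$ tuples in $\cL^k$.
\end{proof}

\thmthree*

\begin{proof}
Apply Theorem~\ref{thm:general} with the oracles of
Proposition~\ref{prop:classical}. The queries made in
Observation~\ref{obs:oracle} use integers of absolute value at most $d|E|+1$.
\end{proof}

\section{Kernelization for \WDB}\label{sec:kernel}

We shrink the complement of a basis, and then repeat the operation in the dual
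matroid. Throughout this section, $h=\lceil d/2\rceil$ and $s=kh$.

\begin{lemma}\label{lem:shrink}
Given an instance $(M,\omega,k,d)$ with ground set $E$ and a basis $B$ of $M$,
in time polynomial in $|E|+s$ one can either find a solution, or find
$S\subseteq E\setminus B$ with $|S|<s^2$ such that $(M|(B\cup S),\omega,k,d)$ is
an equivalent instance.
\end{lemma}

\begin{proof}
For $t=1,\dots,s$, build an independent set $I_t$ greedily: scan
$E\setminus(B\cup I_1\cup\dots\cup I_{t-1})$ in order of nonincreasing weight,
and keep each element that preserves independence. Let
$S=I_1\cup\dots\cup I_s$. An element $e\notin B\cup S$ is rejected in every
scan, so
\begin{equation}\label{eq:greedy}
  e\in\cl\bigl(\{f\in I_t:\omega(f)\ge\omega(e)\}\bigr)
  \qquad\text{for } t=1,\dots,s.
\end{equation}

If some $I_t$ has at least $s$ elements, take disjoint subsets $Z_1,\dots,Z_k$
of it, each of size $h$, and extend each $Z_i$ to a basis inside $Z_i\cup B$.
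The $i$-th and $j$-th bases differ on all of $Z_i\cup Z_j$, so we have a
solution. We may thus assume that every $|I_t|<s$, which gives $|S|<s^2$.

The bases of $M|(B\cup S)$ are the bases of $M$ contained in $B\cup S$. Let
$B_1,\dots,B_k$ be a solution for $M$ minimizing
$\sum_i|B_i\setminus(B\cup S)|$. We must show that this sum is zero. Suppose
instead that, say, $B_1$ contains an element $e\notin B\cup S$. Since
$e\notin\cl(B_1-e)$, \eqref{eq:greedy} gives for each $t$ an element
$f_t\in I_t$ with $\omega(f_t)\ge\omega(e)$ and $f_t\notin\cl(B_1-e)$. The
elements $f_1,\dots,f_s$ are distinct and lie outside $B_1$, and each
$B_1-e+f_t$ is a basis.

For $i\ge2$, call $B_i$ \emph{near} if $|B_i\setminus B_1|\le h$. Together the
near bases have at most $(k-1)h<s$ elements outside $B_1$, so some $f=f_t$ lies
in none of them. Put $B'=B_1-e+f$. If $B_i$ is near, then
\[
  \dist(B',B_i)\ge\dist(B_1,B_i)-\omega(e)+\omega(f)\ge d.
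\]
If $B_i$ is not near, then $|B_i\setminus B'|\ge h$. As $|B'|=|B_i|$, this gives
$\dist(B',B_i)\ge2h\ge d$. So $B',B_2,\dots,B_k$ is a solution with a smaller
sum, a contradiction.
\end{proof}

\thmkernel*

\begin{proof}
We first reduce the ground set to at most $2s^2$ elements. If it is larger than
that, then $s<|E|$ and Lemma~\ref{lem:shrink} takes polynomial time. Whenever
the lemma finds a solution, we output a fixed yes-instance.

Apply the lemma to $M$ and any basis $B$, obtaining $M_1=M|(B\cup S)$.
Complementing two sets preserves their distance, so $M_1$ and $M_1^*$ give
equivalent instances. The set $S$ is a basis of $M_1^*$. Applying the lemma to
$M_1^*$ and $S$ yields an equivalent instance on $M_1^*|(S\cup S')$, where
$|S|,|S'|<s^2$.

Restriction and duality preserve representability over $\mathsf{GF}(q)$. After
removing dependent rows, the representing matrix has at most $2s^2$ rows and
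columns, and takes $\Oh(s^4\log q)$ bits. The weights take $\Oh(s^2\log(2d))$
bits. Since $s\le kd$, the bounds follow.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The three \FPT{} theorems of~\cite{FGPPS} follow from one search tree, which
works for any family with an optimization oracle. We leave the following
questions.

\begin{itemize}
\item Can the factor $\log(2d)$ be removed from the exponent in
Theorem~\ref{thm:general}? This would match, up to a constant in the exponent,
the randomized bound of~\cite{EKW}.
\item The list $\cL$ has at most $(4d)^{kd}$ members, and the second factor $k$
in the exponent comes only from trying all $k$-tuples. Is there an algorithm
with running time $2^{\Oh(kd\log(kd))}\cdot|E|^{\Oh(1)}$ and as many oracle
calls?
\item Fomin et al.\ ask whether \WDB{} is \FPT{} in $k$ alone. Our search does
not address this, since both its depth and its branching grow with $d$.
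\end{itemize}

\end{document}
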